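\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Planar least gradient problem: existence by affine truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G\'orny's theorem that the least gradient problem on a strictly convex planar domain is solvable for every datum in $BV(\partial\Omega)$. We truncate a minimizing sequence by affine functions and pass to the limit. Only the triangle inequality and textbook properties of $BV$ functions are needed. The same proof works in every dimension and for every norm, for bounded data which are continuous almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

The least gradient problem (LGP) asks for a minimizer in
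\begin{equation}\label{lgp}
m=\inf\Big\{\int_\Omega |Du| : \ u\in BV(\Omega),\ Tu=f\Big\},
\end{equation}
where $T:BV(\Omega)\to L^1(\partial\Omega)$ is the trace operator. The difficulty is that the $L^1$ limit of a minimizing sequence may have the wrong trace. On strictly convex domains, Sternberg, Williams and Ziemer \cite{SWZ} constructed solutions for continuous $f$. Spradlin and Tamasan \cite{ST} found a bounded datum on the circle for which there is no solution.

Our aim is a simple proof of the main result of G\'orny's paper \cite{Gor1}. It appears below as Theorem \ref{thm:plane}.

\begin{theorem}\label{thm:main}
If $\Omega\subset\mathbb{R}^2$ is open, bounded and strictly convex, with $C^1$ boundary, then LGP has a solution for each $f\in BV(\partial\Omega)$.
\end{theorem}

Several proofs are known. The original one solves the problem for smooth approximations of $f$ by means of \cite{SWZ}, and follows the segments bounding the superlevel sets to obtain strict convergence. Dweik and Santambrogio \cite{DS} pass through the Beckmann problem and optimal transport. Another route is to minimize a relaxed functional, and then to recover the trace at continuity points of $f$ from a barrier condition and the minimality of superlevel sets; see Jerrard, Moradifam and Nachman \cite{JMN}, Moradifam \cite{Mor} and G\'orny \cite{Gor4}. Meyer \cite{Mey} treats $BV$ data in all dimensions through the Euler--Lagrange equation, on $C^2$ domains of positive mean curvature.

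The proof closest to ours is that of \cite[Theorem 3.1]{Gor2}, for integrable data which are continuous almost everywhere. There the solutions for mollified data are bounded near a continuity point by cutting their superlevel sets with a hyperplane. That argument relies on the existence theory for continuous data, on the minimality of superlevel sets and on Miranda's stability theorem.

We use no level sets, no relaxed or dual problem, and no earlier result on least gradient functions. Truncating a competitor by an affine function which lies above or below $f$ on $\partial\Omega$ keeps its trace and does not increase its total variation. So a minimizing sequence can be confined between the affine minorants and the affine majorants of $f$. These bounds survive in the limit, and by strict convexity they determine the trace wherever $f$ is continuous.

Comparison with affine functions is an old idea, and our two lemmas are classical in substance. They come from the Hilbert--Haar method and from barrier constructions on convex domains; see Miranda \cite{Mir}, \cite[Chapter 12]{Giu} and Cellina \cite{Cel}. The simplification consists in applying them to the minimizing sequence itself, so that no comparison principle for solutions is required. The last section records that the proof is unchanged for an arbitrary norm.

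\section{Preliminaries}

Throughout, $\Omega\subset\mathbb{R}^N$, $N\ge2$, is nonempty, open, bounded and \emph{strictly convex}: the open segment joining two distinct points of $\overline\Omega$ lies in $\Omega$. Like every bounded open convex set, it has Lipschitz boundary. On $\partial\Omega$, ``a.e.'' refers to $\mathcal{H}^{N-1}$.

\subsection{BV functions and traces}

\begin{definition}
A \emph{solution of LGP} for $f\in L^1(\partial\Omega)$ is a function $u\in BV(\Omega)$ with $Tu=f$ which attains the infimum in \eqref{lgp}.
\end{definition}

We use four standard facts, valid on any bounded Lipschitz domain.

\begin{enumerate}
\item[(A)] \emph{Compactness} \cite[Theorems 1.9 and 1.19]{Giu}. A bounded sequence $w_n$ in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ to some $u\in BV(\Omega)$, and along it $\int_\Omega|Du|\le\liminf\int_\Omega|Dw_n|$.

\item[(B)] \emph{Traces} \cite[Theorems 2.10 and 2.16]{Giu}. The operator $T$ is linear and maps $BV(\Omega)$ onto $L^1(\partial\Omega)$. It is characterized by
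\[
\lim_{r\to0}r^{-N}\int_{\Omega\cap B(x,r)}|u(y)-Tu(x)|\,dy=0\quad\text{for a.e. }x\in\partial\Omega.
\]
In particular, the trace of an affine function is its restriction, and $T$ preserves inequalities, minima and maxima. For $v\in W^{1,1}(\Omega)$ we have the Gauss--Green formula $\int_\Omega\nabla v\,dx=\int_{\partial\Omega}(Tv)\,\nu\,d\mathcal{H}^{N-1}$, where $\nu$ is the outer normal.

\item[(C)] \emph{Smoothing} \cite[Theorem 1.17 and Remark 2.12]{Giu}. Every $v\in BV(\Omega)$ is the $L^1$ limit of functions $v_k\in W^{1,1}(\Omega)$ with $Tv_k=Tv$ and $\int_\Omega|\nabla v_k|\,dx\to\int_\Omega|Dv|$.

\item[(D)] \emph{Truncation} \cite[Section 4.2.2]{EG}. If $v,b\in W^{1,1}(\Omega)$, then $\min\{v,b\}\in W^{1,1}(\Omega)$. Its gradient is $\nabla b$ a.e. on $\{v>b\}$ and $\nabla v$ a.e. elsewhere.
\end{enumerate}

\subsection{BV on the boundary curve}\label{sec:curve}

Let $N=2$. We say that $f\in BV(\partial\Omega)$ if $f$ has bounded variation as a function of arc length. Such a function agrees a.e. with a difference of two bounded monotone functions of arc length. It therefore has a bounded representative with at most countably many discontinuities.

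\section{Existence of solutions}

The first lemma says that affine truncation costs nothing. The second says that affine functions are enough to recover $f$.

\begin{lemma}\label{lem:cut}
Let $v\in W^{1,1}(\Omega)$ and let $b$ be an affine function with $Tv\le b$ a.e. on $\partial\Omega$. Then $w=\min\{v,b\}\in W^{1,1}(\Omega)$ satisfies
\[
Tw=Tv\qquad\text{and}\qquad\int_\Omega|\nabla w|\,dx\le\int_\Omega|\nabla v|\,dx.
\]
The same holds for $w=\max\{v,a\}$, if $a$ is affine and $a\le Tv$ a.e. on $\partial\Omega$.
\end{lemma}

\begin{proof}
We have $Tw=\min\{Tv,b\}=Tv$, so $\int_\Omega\nabla w\,dx=\int_\Omega\nabla v\,dx$ by the Gauss--Green formula. The two gradients agree outside $E=\{v>b\}$, so their integrals over $E$ are equal too. On $E$, the gradient of $w$ is the constant vector $\nabla b$. Hence
\begin{equation}\label{eq:triangle}
\int_E|\nabla w|\,dx=\Big|\int_E\nabla w\,dx\Big|=\Big|\int_E\nabla v\,dx\Big|\le\int_E|\nabla v|\,dx,
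\end{equation}
which gives the inequality. For the last assertion, change signs.
\end{proof}

Given a bounded function $f:\partial\Omega\to\mathbb{R}$, list the affine functions with rational coefficients which are $\le f$ on $\partial\Omega$ as $a_1,a_2,\dots$, and those which are $\ge f$ on $\partial\Omega$ as $b_1,b_2,\dots$.

\begin{lemma}\label{lem:envelope}
If $f$ is continuous at $x\in\partial\Omega$, then $\sup_i a_i(x)=f(x)=\inf_i b_i(x)$.
\end{lemma}

\begin{proof}
By strict convexity, a supporting hyperplane at $x$ meets $\overline\Omega$ only at $x$. Thus there is an affine function $h$ with $h(x)=0$ and $h>0$ on $\overline\Omega\setminus\{x\}$.

Fix $\varepsilon>0$. Near $x$ we have $f\le f(x)+\varepsilon$. On the rest of $\partial\Omega$, the function $f$ is bounded and $h$ has a positive lower bound. So for large $K>0$,
\[
f\le f(x)+\varepsilon+Kh\quad\text{on }\partial\Omega.
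\]
Choose an affine function with rational coefficients within $\varepsilon$ of $f(x)+2\varepsilon+Kh$ on $\overline\Omega$. It is one of the $b_i$, and its value at $x$ is at most $f(x)+3\varepsilon$. This proves the second equality. The first follows by considering $-f$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\Omega\subset\mathbb{R}^N$ be open, bounded and strictly convex. If $f:\partial\Omega\to\mathbb{R}$ is bounded and continuous at a.e. point, then LGP has a solution for $f$.
\end{theorem}

\begin{proof}
1. By (B), the infimum $m$ in \eqref{lgp} is finite. By (C), there are $v_n\in W^{1,1}(\Omega)$ with $Tv_n=f$ and $\int_\Omega|\nabla v_n|\,dx\to m$. Set
\[
w_n=\max\big\{a_1,\dots,a_n,\ \min\{v_n,b_1,\dots,b_n\}\big\}.
\]
Lemma \ref{lem:cut}, applied $2n$ times, gives $w_n\in W^{1,1}(\Omega)$ and $\int_\Omega|\nabla w_n|\,dx\le\int_\Omega|\nabla v_n|\,dx$. For all $i,j$ the affine function $b_j-a_i$ is nonnegative on $\partial\Omega$, hence in $\Omega$. Therefore
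\begin{equation}\label{eq:trap}
a_i\le w_n\le b_i\quad\text{in }\Omega,\qquad\text{whenever }i\le n.
\end{equation}

2. Since $a_1\le w_n\le b_1$, the sequence $w_n$ is bounded in $BV(\Omega)$. By (A), a subsequence converges in $L^1(\Omega)$ to some $u\in BV(\Omega)$ with $\int_\Omega|Du|\le m$. By \eqref{eq:trap}, $a_i\le u\le b_i$ a.e. in $\Omega$ for every $i$. Taking traces in these countably many inequalities, we get
\[
\sup_i a_i\le Tu\le\inf_i b_i\quad\text{a.e. on }\partial\Omega.
\]
By Lemma \ref{lem:envelope}, both bounds equal $f$ a.e. Thus $Tu=f$, and $u$ is a solution.
\end{proof}

\begin{theorem}\label{thm:plane}
If $\Omega\subset\mathbb{R}^2$ is open, bounded and strictly convex, then LGP has a solution for each $f\in BV(\partial\Omega)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:general} to the representative of $f$ from Section \ref{sec:curve}.
\end{proof}

This contains Theorem \ref{thm:main}; the $C^1$ assumption was not needed.

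\begin{remark}
The datum in \cite{ST} is $f=\chi_C$, where $C$ is a Cantor set of positive length. The complement of $C$ is dense in the circle, so on $C$ we have $\sup_i a_i\le0$ and $\inf_i b_i\ge1$. The affine bounds then leave the trace undetermined on a set of positive measure, and only the last line of the proof of Theorem \ref{thm:general} fails.
\end{remark}

\section{Anisotropic case}

For a norm $\phi$ on $\mathbb{R}^N$, write
\[
\int_\Omega|Du|_\phi=\int_\Omega\phi\Big(\frac{dDu}{d|Du|}\Big)\,d|Du|.
\]
The norm is assumed to be strictly convex in \cite{DS} and in \cite[Theorem 3.1]{Gor2}. General norms in the plane are treated in \cite{Gor3} by a separate argument. Since our proof never uses a strict inequality between energies, it covers all norms at once.

\begin{theorem}
Let $\Omega$ and $f$ be as in Theorem \ref{thm:general}, and let $\phi$ be any norm on $\mathbb{R}^N$. Then $\int_\Omega|Du|_\phi$ attains its minimum on $\{u\in BV(\Omega):Tu=f\}$.
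\end{theorem}

\begin{proof}
We recall Reshetnyak's theorems \cite[Theorems 2.38 and 2.39]{AFP}. If $v_k\to v$ in $L^1(\Omega)$ and the sequence is bounded in $BV(\Omega)$, then $\int_\Omega|Dv|_\phi\le\liminf\int_\Omega|Dv_k|_\phi$. If moreover $\int_\Omega|Dv_k|\to\int_\Omega|Dv|$, then $\int_\Omega|Dv_k|_\phi\to\int_\Omega|Dv|_\phi$.

As $\phi$ is equivalent to the Euclidean norm, it follows that (A) and (C) hold for the $\phi$-variation. The computation \eqref{eq:triangle} is valid for every norm, and Lemma \ref{lem:envelope} does not involve $\phi$. So the proof of Theorem \ref{thm:general} applies word for word.
\end{proof}

\end{document}
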